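# Self-Locking Transition Waves for Nearly Lossless Energy Trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transition wave that is stopped inside a multistable metamaterial keeps part of its energy as strain energy. A soft defect keeps at most the energy of a stationary wave, which is a small fraction of the energy of a fast one. This study shows that one passive design can trap a fraction arbitrarily close to one over any prescribed range of incident energies. The model is a discrete $\phi^4$ chain of slowly graded thickness whose bistable units may be weakly viscoelastic. We derive an equation of motion for the wave, with error bounds, directly from the lattice. With viscous damping alone, nearly all the energy can be trapped at one chosen incident energy, but a square-root law limits the efficiency over a wide range. Stress relaxation removes this limit, because its drag is strong only at low speed. On a sawtooth ramp, every wave in the design range is trapped permanently and stores at least a fraction $e^{-43/\tau}$ of its energy, where $\tau$ is the normalized relaxation time. The results hold for sufficiently smooth chains and gradual ramps.

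## I. Introduction

Mechanical metamaterials built from bistable units can absorb a shock and be used again, because they hold energy in elastic deformation [1]. When the two states of a unit have equal energy, the energy is carried by transition waves, or kinks. Spatial variations of stiffness can reflect, steer, or pin these waves [2–4].

Srikanth and Arrieta [5] used this effect to trap impact energy in a region of soft intersite springs. By estimating the largest wave speed, they obtained the trapping condition $r^3+2\omega_0^2r-2\omega_0^2<0$ for the stiffness ratio $r$ and the discreteness $\omega_0$, and checked it numerically. A wave with Lorentz factor $\gamma_0$ then stores a fraction $\sqrt r/\gamma_0$ of its energy. This fraction is small for fast waves. It also vanishes as $\omega_0\to0$, since the critical ratio behaves as $(2\omega_0^2)^{1/3}$. Their compound defects raise the stored energy by roughly 10–25%. Other recent studies give pinning thresholds at a stiff impurity [6] and examine temporary capture at an adaptive defect [7]. To our knowledge, no existing design traps nearly all of the wave energy over a wide range of inputs.

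A different approach is to let the wave climb a ramp, which converts its kinetic energy to strain energy, and to lock it where it stops. The lock must act on slow waves and leave fast ones almost untouched. A drag of this type is known for dislocations and inclusions in relaxing media [8,9], and relaxation occurs naturally in polymeric bistable units [10].

In the present work, we show that this approach reaches the limit of 100% trapping efficiency, and that viscous damping cannot do so over a wide range. The stopping position depends on the incident energy, much as it depends on frequency in rainbow trapping [11]. Without relaxation, our reduced equation is the familiar collective-coordinate law [12]. Its justification adapts Bogomol'nyi's identity [13] and energy methods for continuum kinks [14,15]. The new elements are the lattice estimate with relaxation, the square-root law, and the self-locking design.

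Section II presents the model and the condition for permanent trapping. Section III A treats viscous traps, and Sec. III B derives the main result. Section IV considers energy harvesting, and Sec. V concludes. The Supplemental Material proves the two lattice estimates on which the analysis rests.

## II. Theoretical Analysis

We take the chain of Ref. [5], extended to infinity in both directions. Its masses $m$, intersite stiffnesses $k$, and onsite forces $Bu(u^2-d^2)$ are all multiplied by a thickness factor $\mu>0$. Displacement, time, and energy are measured in units of $d$, $\sqrt{m/Bd^2}$, and $d^3\sqrt{Bk}$. Site $i$ lies at $x_i=ih$, where $h=\omega_0=\sqrt{Bd^2/k}$. The governing equations are

$$\mu_i\ddot u_i=\frac{\mu_{i+1/2}s_{i+1/2}-\mu_{i-1/2}s_{i-1/2}}{h}-\mu_iW'(u_i)+\epsilon\mu_iG_i, \tag{1}$$

$$G_i=\kappa S'(u_i)z_i-\beta_i\dot u_i,\qquad \tau\dot z_i=S(u_i)-z_i,\qquad z_i(0)=0. \tag{2}$$

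Here $s_{i+1/2}=(u_{i+1}-u_i)/h$, $S(u)=(1-u^2)/\sqrt2$, and $W=S^2/2$. The thickness $\mu_i=\mu(\epsilon x_i)$ and damping $\beta_i=\beta(\epsilon x_i)\ge0$ follow smooth profiles that are constant outside a bounded interval. We write $f=\mu'/\mu$.

For $\kappa=0$, this is the model of Ref. [5]. The additional term describes stress relaxation. In a shallow two-bar truss, $S(u)$ is proportional to the compression of the bars. Bars made of a standard linear solid store the energy $\frac12(1-\epsilon\kappa)S^2+\frac12\epsilon\kappa(S-z)^2$, which gives Eq. (2).

The mechanical energy is

$$E=h\sum_i\left[\mu_i\left(\tfrac12\dot u_i^2+W(u_i)\right)+\tfrac12\mu_{i+1/2}s_{i+1/2}^2\right].$$

The total energy $\mathcal E=E+\epsilon\kappa h\sum_i\mu_i(z_i^2/2-S(u_i)z_i)$ obeys

$$\dot{\mathcal E}=-\epsilon h\sum_i\mu_i\left[\beta_i\dot u_i^2+\frac{\kappa}{\tau}\left(S(u_i)-z_i\right)^2\right]\le0. \tag{3}$$

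Hence $E$ never rises by more than $O(\epsilon)$, over any length of time. Throughout, $0<h\le\epsilon$, and $o(1)$ denotes a quantity that tends to zero with $\epsilon$ when $\mu$, $\beta$, $\kappa$, and $\tau$ are fixed.

The stationary wave is $K(\xi)=\tanh(\xi/\sqrt2)$. It satisfies $K'=S(K)$ and has energy $M=2\sqrt2/3$. Waves of the opposite sign follow by symmetry. We describe a moving wave by its rapidity $\theta$, with

$$v=\tanh\theta,\qquad \gamma=\cosh\theta,\qquad p=\sinh\theta .$$

Let $u(t,x)$ be the piecewise linear interpolant of the displacements. Its center $q$ is defined by $\int uK'(x-q)\,dx=0$. With $\xi=\gamma(x-q)$, $w=u-K(\xi)$, and $A=u_t+vu_x$, the distance from an exact wave is measured by

$$D_\theta^2=\|w\|_{H^1}^2+\|A\|_{L^2}^2+J,\qquad J=h\sum_i(\dot u_{i+1}-\dot u_i)^2 .$$

An exact wave sampled on the lattice has $D_\theta=O(h)$.

In the slow variables $X=\epsilon q$ and $T=\epsilon t$, the motion reduces to

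$$X_T=\tanh\theta, \tag{4}$$

$$\theta_T=-f(X)-\beta(X)v-\frac{\kappa}{\gamma}\Psi(\tau p), \tag{5}$$

where

$$\Psi(a)=\int_{-\infty}^{\infty}\frac{ay^2}{1+a^2y^2}\,\frac{\pi y^2\,dy}{M\sinh^2(\pi y/\sqrt2)}. \tag{6}$$

The second factor in Eq. (6) is a probability density with second and fourth moments $2/5$ and $4/7$. The Cauchy–Schwarz inequality therefore gives the lower bound in

$$\frac{14a}{35+50a^2}\le\Psi(a)\le\frac1a\qquad(a>0), \tag{7}$$

and the upper bound is immediate. The relaxation drag is thus of order one at speeds near $1/\tau$ and small at higher speeds. The wave energy is $MH$, with $H=\mu(X)\gamma$, and

$$\frac{d\ln H}{dT}=-\beta v^2-\frac{\kappa v}{\gamma}\Psi(\tau p)\le0. \tag{8}$$

Two estimates, proved in the Supplemental Material, connect these equations to the lattice.

**Barrier estimate.** There are an absolute constant $\bar n>0$ and a constant $c>0$, depending only on $\min\mu$, such that $D_0\le\bar n$ implies

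$$E\ge M\mu(X)+cD_0^2-o(1),\qquad E_{\rm trap}\ge M\mu(X)-o(1). \tag{9}$$

Here $D_0$ is the distance from a stationary wave, and $E_{\rm trap}$ is the strain energy in the window $|x-q|\le\epsilon^{-1/2}$. The errors are uniform in time.

**Tracking estimate.** Starting at any instant, let $\theta$ solve Eq. (5) with $X(T)$ the actual center of the lattice solution. If initially $D_\theta\le n\le n_0$, then during a slow time $T_0$,

$$D_\theta+|X_T-v|+|E-M\mu(X)\gamma|\le Cn+o(1). \tag{10}$$

The constants $C$ and $n_0>0$ depend only on $T_0$, $\kappa$, $\tau$, and bounds for $|\ln\mu|$, $|f|$, $\beta$, and the initial $|\theta|$. In particular, they do not depend on $f'$.

By Eq. (10) and Gronwall's inequality, the lattice wave follows Eqs. (4) and (5) on bounded slow time intervals as $n,\epsilon\to0$. Suppose the reduced solution tends to rest at a strict local minimum $X_\infty$ of $\mu$, and take a small interval around that point. At a sufficiently late time, $D_0$ is small and $E$ lies below the value of $M\mu$ at both ends of the interval. By Eqs. (3) and (9) and continuity, $D_0$ can never reach $\bar n$, and $X$ can never leave the interval.

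This gives the **trapping condition**: if the reduced wave comes to rest in a well, then for small $n$ and $\epsilon$ the lattice wave stays there forever. It stores $M\mu(X_\infty)$, up to an arbitrarily small error.

## III. Energy Trapping in Graded Metamaterials

### A. Energy trapping using viscous damping

In this subsection $\kappa=0$. Waves arrive from a uniform undamped region $X\le0$, where $\mu=1$, with normalized energy $H_0$.

#### 1. Single raised well

Consider the band $1<H_a\le H_0\le H_b$. Let $\mu\ge1$ rise without damping to a rim at $X_r$ whose height is just below $H_a$. Let it then fall slightly, with $f<0$, to a minimum at $X_w$, and rise again, with $f>0$, to above $H_b$. Choose $\beta>0$ throughout the well, with

$$\int_{X_r}^{X_w}\beta\,dX>\operatorname{arccosh}H_b .$$

Every wave in the band crosses the rim, and none crosses the far wall. A wave moving backward between $X_w$ and $X_r$ has $d\theta/dX\le-\beta$ and $|\theta|\le\operatorname{arccosh}H_b$, so it stops short of the rim. By Eq. (8) and LaSalle's invariance principle, it comes to rest at $X_w$.

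The trapping condition now shows that an arbitrarily shallow well stores nearly $MH_a$ from every wave in the band. The efficiency approaches one for a narrow band, with no small stiffness ratio and no change to the model of Ref. [5].

#### 2. Limit on the efficiency over a wide band

Now let $\mu$ and $\beta$ be arbitrary, and suppose that no wave with energy in $(H_a,H_0)$ is reflected, where $H_a\ge1$. Let $H(X)$ be the energy of the wave $H_0$ during its first forward run. Since $H$ is nonincreasing, the wave never gets beyond the end of that run. Equation (8) becomes

$$\frac{d\ln H}{|dX|}=-\beta\sqrt{1-\mu^2/H^2}. \tag{11}$$

Assume that this wave reaches a point where $\mu>\sqrt{H_aH_0}$. The product $\mu H$ starts at $H_0$ and exceeds $H_aH_0$ there. By Sard's theorem, it attains a regular value $\Lambda>H_aH_0$. Let $Y$ be the first point where it does so. Then $\mu'(Y)>0$, and for $X<Y$,

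$$\mu(X)<\Lambda/H(X)\le\mu(Y).$$

Consider the trajectory that is momentarily at rest at $Y$. Traced backward in time, its energy is at least $\mu(Y)$, so it came from $X=0$. Its incident energy is at least $\mu(Y)=\Lambda/H(Y)>H_a$. This energy is also less than $H_0$, because forward solutions of Eq. (11) do not cross.

After turning at $Y$, this trajectory has energy $\tilde H(X)\le\mu(Y)\le H(X)$. By Eq. (11), its logarithmic loss on each interval is at most that of the first wave. Thus

$$\tilde H(X)\ge\frac{\mu(Y)H(Y)}{H(X)}=\frac{\Lambda}{H(X)}>\mu(X)\qquad(X<Y).$$

It never stops and is reflected, contrary to our supposition.

We obtain the **square-root law** for the reduced dynamics: a viscous design that captures the band $(H_a,H_0)$ stores at most

$$M\sqrt{H_aH_0} \tag{12}$$

from the wave of energy $MH_0$. Its efficiency is at most $\sqrt{H_a/H_0}$, however many wells and dampers it contains.

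### B. Self-locking: Energy trapping using stress relaxation

#### 1. Design

Fix the largest incident Lorentz factor $\Gamma>1$. Set

$$\beta=0,\qquad \kappa=20,\qquad \ell=1/\tau,\qquad \tau\ge3 .$$

For $-3\ell\le X\le\ln\Gamma+1$, take $g=\ln\mu$ to be the sawtooth with slopes $3$ and $-1$ whose troughs and crests are

$$g(j\ell)=j\ell,\qquad g(Y_j)=(j+\tfrac32)\ell,\qquad Y_j=(j+\tfrac12)\ell .$$

Continue $g$ by constants outside this range. Round the corners by convolution with a smooth even bump that is positive exactly on $(-\rho,\rho)$, where $\rho\ll\ell$. This changes $g$ by at most $3\rho$ and leaves one critical point at each trough and crest. Moreover, $|f|\le3$, and $X\le g\le X+\ell$ away from the two ends.

The wave starts at $X=0$ with $\theta_0\ge0$ and $\gamma_0=\cosh\theta_0\le\Gamma$. Its normalized energy is $H_0=\mu(0)\gamma_0$.

#### 2. Climbing and locking

At $|p|=1/\tau$, Eq. (7) shows that the drag in Eq. (5) has magnitude at least

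$$\frac{20\cdot14/85}{\sqrt{1+\tau^{-2}}}>3\ge|f| .$$

The strip $|p|\le1/\tau$ is therefore forward invariant, whatever the path $X(T)$. Inside it, $\ln\gamma\le\ell^2/2$.

Before entering the strip, the reduced wave advances at a speed bounded away from zero. Since $X\le g\le\ln H_0$, it enters after a finite time, at a point $X_1\ge0$ with energy $H_1$. For $X<X_1-\ell$,

$$\gamma=\frac{H}{\mu(X)}\ge\frac{\mu(X_1)}{\mu(X)}\ge e^{X_1-X-\ell}.$$

On the remaining length $\ell$, we have $\gamma p\ge1/\tau$. Equations (7) and (8) then give

$$\ln\frac{H_0}{H_1}\le\frac\kappa\tau\int_0^{X_1}\frac{dX}{\gamma p}\le\frac\kappa\tau\left[\int_0^\infty\frac{dy}{e^y\sqrt{e^{2y}-1}}+\tau\ell\right]=40\ell. \tag{13}$$

The relative loss during the climb is thus bounded independently of the incident energy.

Choose $j$ such that $Y_{j-1}\le X_1\le Y_j$. Then

$$\ln H_1\le(j+\tfrac32)\ell+\tfrac12\ell^2, \tag{14}$$

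so the crest at $Y_{j+1}$ is out of reach. To retreat to the crest at $Y_{j-2}$, the wave must pass the trough at $(j-1)\ell$. There, $\ln H\le(j-1)\ell+3\rho+\ell^2/2$, which is below the height of that crest.

By LaSalle's principle, the reduced wave tends to rest at a trough between these two crests, or at a crest $j'\in\{j-1,j\}$. In the first case, the trapping condition of Sec. II applies.

#### 3. Waves that stall on a crest

In the second case, the lattice wave may linger longer than the tracking estimate lasts and then fall to either side. We show that it never reaches $Y_{j'-1}$ or $Y_{j'+1}$.

For small $n$ and $\epsilon$, Eq. (10) provides a time at which $|X-Y_{j'}|<2\rho$ and $D_0<\bar n$, and after which

$$\ln(E/M)\le(j'+\tfrac32)\ell+2\rho. \tag{15}$$

While $X$ stays between $Y_{j'-1}$ and $Y_{j'+1}$, the excess $E-M\mu(X)$ is at most a fixed multiple of $\Gamma\ell$. If $\tau$ exceeds some $\tau_0(\Gamma)$, Eq. (9) keeps $D_0<\bar n$. It also excludes $Y_{j'+1}$.

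Suppose the wave reaches $Y_{j'-1}$. Consider the last earlier time at which $X=Y_{j'}-2\rho$. At that time $g=(j'+\frac32)\ell-6\rho$, so Eqs. (9) and (15) give $D_0\le C\sqrt\rho+o(1)$. We restart the tracking estimate there with $\theta=0$.

On the slope $j'\ell+\rho\le X\le Y_{j'}-2\rho$ we have $f=3$, so Eq. (5) is autonomous and independent of $\rho$. Its solution decreases monotonically from zero and remains in the strip. Let $T_0$ be the time at which $\int v\,dT=-\ell$ along this solution. Neither $T_0$ nor the constants in Eq. (10) depend on $\rho$.

For small $\rho$ and $\epsilon$, Eq. (10) forces the wave off this slope within the time $T_0$, since the slope is shorter than $\ell/2$. It cannot leave at the top, by the choice of the restart time. It therefore arrives at $X=j'\ell+\rho$ with

$$\ln(E/M)\le j'\ell+\tfrac12\ell^2+C\sqrt\rho+o(1).$$

Reaching $Y_{j'-1}$ requires $\ln(E/M)\ge(j'+\frac12)\ell-3\rho-o(1)$ by Eq. (9). As $\ell\le1/3$, this contradicts Eq. (3) once $\rho$ and then $\epsilon$ are small.

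#### 4. Amount of energy trapped

In every case, the lattice wave is eventually confined between $Y_{j-2}$ and $Y_{j+1}$, where $g\ge(j-1)\ell$. Equations (13) and (14) give

$$g(X)\ge\ln H_0-\tfrac{85}{2}\ell-\tfrac12\ell^2\ge\ln H_0-43\ell+\tfrac13\ell .$$

The margin $\ell/3$ absorbs the errors in Eqs. (9) and (10). The inequalities $X\le g\le X+\ell$, together with the energy bound, locate the wave. Finally, a small change in $\theta_0$ is a small perturbation in $D_{\theta_0}$. Compactness of $[0,\operatorname{arccosh}\Gamma]$ therefore makes the thresholds on $n$ and $\epsilon$ uniform. We have proved the following.

**Main result.** *Let $\Gamma>1$ and $\tau\ge\tau_0(\Gamma)$, and take $\rho$ sufficiently small. There are $n_*,\epsilon_*>0$ such that the following holds whenever $0<\omega_0\le\epsilon\le\epsilon_*$. Every solution of Eqs. (1) and (2) for this design that starts at $X=0$ with $D_{\theta_0}\le n_*$, $\theta_0\ge0$, and $\gamma_0\le\Gamma$ satisfies*

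$$E_{\rm trap}\ge e^{-43/\tau}E(0),\qquad |X-\ln\gamma_0|\le\frac{44}{\tau} \tag{16}$$

*at all times after an initial transient.*

The efficiency tends to one as $\tau$ increases, for the whole band at once. The incident wave may carry any sufficiently small disturbance, including lattice-scale phonons. The energy that is dissipated, transmitted, reflected, or left as vibration totals at most about $43/\tau$ of the input.

| Design | Fraction of the incident energy stored |
|---|---|
| Soft defect [5] | $\sqrt r/\gamma_0$ |
| Raised well, Sec. III A 1 | nearly $H_a/H_0$ |
| Any viscous profile capturing the band, Eq. (12) | at most $\sqrt{H_a/H_0}$ |
| Self-locking ramp, Eq. (16) | at least $e^{-43/\tau}$ |

## IV. Multifunctionality of the Graded Metamaterial

A piezoelectric layer shunted by a resistor also obeys Eq. (2). Its voltage is proportional to $S-z$, and $\tau$ is the normalized $RC$ time. The loss in Eq. (3) is then the power delivered to the resistors.

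Replace the sawtooth by the plain ramp $\mu=e^X$ on $[-1,\ln\Gamma+1]$, keeping the other parameters. Equation (5) is again autonomous. The rapidity decreases monotonically to a negative value inside the invariant strip. The wave turns around, as in the boomerang effect [2,5], but creeps back to $X=0$ with $\gamma-1\le1/(2\tau^2)$.

By Eqs. (3) and (10), the resistors receive at least $M[\gamma_0-1-1/(2\tau^2)]$, up to an error that vanishes with $n$ and $\epsilon$. The same units therefore store the excess energy of the wave on a toothed ramp and harvest it on a plain one.

## V. Conclusions

We obtained a condition for permanent trapping of transition waves that follows from the lattice equations. With viscous damping, a raised well stores nearly all the energy of a tuned wave, while the square-root law limits every graded design over a wide band. Weak stress relaxation overcomes this law. It gives an efficiency arbitrarily close to one in the limit $\omega_0\to0$, where the energy held by a soft defect vanishes.

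The results are asymptotic. We have not computed $\tau_0$, $n_*$, or $\epsilon_*$, and we report no simulations or experiments. The ramp is long, with about $\ln\Gamma/(\epsilon\omega_0)$ units. The band is held fixed as $\omega_0\to0$, so it does not extend to the maximum group velocity used in Ref. [5]. The efficiency refers to the incident wave, and converting an impact into such a wave with little loss remains a separate problem.

## Supplemental Material

We write $D=D_\theta$ and assume that $D$ is small and $\theta$ is bounded. Brackets denote the inner product of $L^2(d\xi)$, and primes on $K$, $w$, and other functions of $\xi$ denote $\partial_\xi$. Outside sums and integrals, $\mu$, $\mu'$, and $\beta$ are evaluated at $X$.

The energy bounds $u$ pointwise, $u_t$ and $u_x$ in $L^2$, and $S(u)$ in $H^1$. We extend $z$ to all $x$ by $\tau z_t=S(u)-z$. As a time average of $S(u)$, it is bounded in $H^1$ for all time.

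For an exact wave, $\int uK'(x-q)\,dx$ increases with $q$ from $-2$ to $2$, with positive slope. The center is therefore unique and differentiable for small $D$. Differentiating its definition gives

$$\nu:=\dot q-v=-\frac{\int AK'(x-q)\,dx}{\int u_xK'(x-q)\,dx}=O(D). \tag{S1}$$

### I. Barrier estimate

Let $\bar s_i=(s_{i+1/2}+s_{i-1/2})/2$, and define

$$P=-h\sum_i\mu_i\dot u_i\bar s_i,\qquad \delta=\gamma E-pP-M\mu(X).$$

Integration over each cell gives

$$\begin{aligned}
h\sum\dot u_i^2&=\int u_t^2\,dx+\tfrac16J,& h\sum\dot u_i\dot u_{i+1}&=\int u_t^2\,dx-\tfrac13J,\\
h\sum\dot u_i\bar s_i&=\int u_tu_x\,dx,& h\sum s_{i+1/2}s_{i-1/2}&=\int u_x^2\,dx+O(D^2+h^2).
\end{aligned} \tag{S2}$$

Slowly varying weights can be inserted with error $o(1)$. Let $J_\mu$ denote $J$ weighted by $\mu_i$. Also, $h\sum\mu_iW(u_i)=\int\mu W\,dx+O(h)$, since $W(u)$ has bounded variation. Completing squares with $Q=u_x/\gamma-S(u)$ yields

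$$\gamma E-pP=\frac\gamma2\int\mu(A^2+Q^2)\,dx+\frac\gamma{12}J_\mu+\int\mu S(u)u_x\,dx+o(1).$$

If $\Sigma'=S$, then $\Sigma(u)-\Sigma(K)$ is bounded in $L^1$. Integration by parts shows that the last integral is $M\mu(X)+O(\epsilon)$.

Next, $Q=w'+\sqrt2Kw+w^2/\sqrt2$, and

$$\|w'+\sqrt2Kw\|^2=\langle Lw,w\rangle,\qquad L=-\partial_\xi^2+3K^2-1 .$$

The operator $L$ has spectrum $\{0,3/2\}\cup[2,\infty)$ and kernel spanned by $K'$ [16]. The definition of $q$ makes $w$ orthogonal to $K'(\xi/\gamma)$, which has positive overlap with $K'$. Hence $\langle Lw,w\rangle\ge c\|w\|_{H^1}^2$. Since $\|w^2\|=O(D^2)$, we find for small $D$ that

$$cD^2-o(1)\le\delta\le CD^2+o(1). \tag{S3}$$

The case $\theta=0$ is the first part of Eq. (9).

For the second part, the $L^2$ bound on $w$ gives a point in each outer quarter of the window at which $|w|=O(\epsilon^{1/4})$. Between these points, $\mu=\mu(X)+o(1)$ and $\frac12u_x^2+W\ge S(u)u_x$. Integration gives $E_{\rm trap}\ge M\mu(X)-o(1)$.

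### II. Balance laws on the lattice

Summation by parts in Eq. (1) gives the exact identity

$$\begin{aligned}\dot P={}&-\tfrac12\sum(\mu_{i+1/2}-\mu_{i-1/2})s_{i+1/2}s_{i-1/2}+\tfrac12\sum(\mu_{i+1}-\mu_i)\dot u_i\dot u_{i+1}\\&+h\sum\mu_i\left[W'(u_i)-\epsilon G_i\right]\bar s_i .\end{aligned}$$

By the trapezoidal rule, the term containing $W'$ equals $-\epsilon\int\mu'W\,dx+o(\epsilon)$, apart from an error bounded by a multiple of

$$\sum|u_{i+1}-u_i|^3\le\left(h\int u_x^2\,dx\right)^{3/2}=O(h^{3/2})=o(\epsilon).$$

Also, $\dot E=\epsilon h\sum\mu_iG_i\dot u_i$. Using Eq. (S2) and $G=\kappa S'(u)z-\beta u_t$, we obtain

$$\begin{aligned}\delta_T={}&\theta_T(pE-\gamma P)+\frac p2\int\mu'(u_x^2-u_t^2+2W)\,dx\\&+\gamma\int\mu GA\,dx-M\mu'(v+\nu)+O(D^2)+o(1).\end{aligned} \tag{S4}$$

### III. Relaxation field

Set $a=\tau p$ and $Z(\xi)=\int_0^\infty e^{-y}K'(\xi+ay)\,dy$. This function decays exponentially, depends smoothly on $a$, and satisfies $Z-aZ'=K'$. The Fourier transform of $K'$ is $\sqrt2\pi y/\sinh(\pi y/\sqrt2)$, so Parseval's identity gives

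$$\langle Z,K''\rangle=a\|Z'\|^2=M\Psi(a). \tag{S5}$$

The remainder $\zeta=z-Z(\xi)$ obeys

$$\tau\zeta_t+\zeta=S(u)-S(K)+\tau\gamma\nu Z'+O(\epsilon)$$

in $L^2(dx)$. Multiplying by $\zeta$ and using Eq. (S1) gives

$$\|\zeta\|^2+\tau\frac d{dt}\|\zeta\|^2\le CD^2+o(1). \tag{S6}$$

Moreover, $G=G_0+O(D+\|\zeta\|)+o(1)$ in $L^2$, where $G_0=\kappa S'(K)Z+\beta pK'$.

### IV. Tracking estimate

We write $\simeq$ for equality up to $O(D^2+\|\zeta\|^2)$, $o(1)$, and the $t$-derivative of a bounded function. This relation is preserved under multiplication by smooth functions of $X$ and $\theta$, whose $t$-derivatives are $O(\epsilon)$. Derivatives of $f$ enter only through the $o(1)$ terms. Put $\lambda=\gamma^2\nu$.

Let $\varphi(\xi)$ be a smooth, exponentially decaying function, which may depend smoothly on $X$ and $\theta$. Direct differentiation gives

$$\frac d{dt}\int\varphi w\,dx=\int\varphi(A+\nu u_x)\,dx+O(\epsilon).$$

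Therefore

$$\langle\varphi,A\rangle\simeq-\frac\lambda\gamma\langle\varphi,K'\rangle. \tag{S7}$$

Summation by parts in Eq. (1) also gives

$$\int\varphi u_{tt}\,dx=-\int\left(\varphi_xu_x+\varphi W'(u)\right)dx+o(1).$$

With $u_x+vu_t=u_x/\gamma^2+vA$ and $K''=W'(K)$, it follows that

$$\frac d{dt}\int\varphi A\,dx=-\frac1\gamma\langle L\varphi,w\rangle-2v\langle\varphi',A\rangle+O(D^2)+o(1).$$

Choose $\varphi=\xi K'$, for which $L\varphi=-2K''$ and $\langle\varphi',K'\rangle=M/2$. Together with Eq. (S7), this yields

$$\alpha:=\langle K',A\rangle\simeq-\frac{M\lambda}{\gamma},\qquad \chi:=2\langle K',w'\rangle\simeq Mv\lambda. \tag{S8}$$

Now substitute $u_x=\gamma(K'+w')$ and $u_t=A-p(K'+w')$. Up to $O(D^2)$,

$$\begin{aligned}
\int u_x^2\,dx&=\gamma(M+\chi),&\int u_t^2\,dx&=\frac{p^2(M+\chi)-2p\alpha}{\gamma},\\
\int2W\,dx&=\frac{M-\chi}{\gamma},&-\int u_tu_x\,dx&=p(M+\chi)-\alpha .
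\end{aligned} \tag{S9}$$

Slowly varying weights can be frozen at $X$ in these constant and linear terms, with error $o(1)$. Equations (S5) and (S7)–(S9) then evaluate the terms of Eq. (S4):

$$\begin{aligned}
pE-\gamma P&\simeq\frac{\mu}{\gamma}(\alpha-p\chi)\simeq-M\mu\lambda,\\
\frac p2\int\mu'(u_x^2-u_t^2+2W)\,dx&\simeq\mu'v(M+p\alpha)\simeq M\mu'v(1-v\lambda),\\
\gamma\int\mu GA\,dx&\simeq\mu\langle G_0,A\rangle\simeq-M\mu\lambda\left[\beta v+\frac\kappa\gamma\Psi(\tau p)\right].
\end{aligned}$$

Since $v^2+\gamma^{-2}=1$, their sum with the remaining term is

$$\delta_T\simeq-M\mu\lambda\left[\theta_T+f+\beta v+\frac\kappa\gamma\Psi(\tau p)\right].$$

The bracket vanishes by Eq. (5).

On integration in $T$, the $t$-derivatives of bounded functions contribute $O(\epsilon)$, and Eq. (S6) controls the terms in $\zeta$. With Eq. (S3), we arrive at

$$D^2(T)\le Cn^2+C\int_0^TD^2\,dT'+o(1).$$

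Gronwall's inequality gives $D\le Cn+o(1)$ for $T\le T_0$. The right side of Eq. (5) is bounded, so $\theta$ stays bounded on this interval. For small $n$ and $\epsilon$, continuity keeps $D$ in the range assumed above. Equations (S1) and (S9) supply the other two terms of Eq. (10), which completes the proof.

## References

1. S. Shan *et al.*, Adv. Mater. **27**, 4296 (2015).
2. M. Hwang and A. F. Arrieta, Phys. Rev. E **98**, 042205 (2018).
3. V. Ramakrishnan and M. J. Frazier, Appl. Phys. Lett. **117**, 151901 (2020).
4. L. Jin *et al.*, Proc. Natl. Acad. Sci. U.S.A. **117**, 2319 (2020).
5. S. Srikanth and A. F. Arrieta, *Transition Waves for Energy Trapping and Harvesting*, arXiv:2603.13046 (2026).
6. S. Ferracin, D. Jin, V. Tournat, and J. R. Raney, arXiv:2603.02433 (2026).
7. Sh. Minapoor, S. V. Dmitriev, and A. Moradi Marjaneh, arXiv:2611.16740 (2026).
8. A. H. Cottrell and M. A. Jaswon, Proc. R. Soc. London A **199**, 104 (1949).
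9. V. Démery and D. S. Dean, Eur. Phys. J. E **32**, 377 (2010).
10. M. Gomez, D. E. Moulton, and D. Vella, J. Mech. Phys. Solids **124**, 781 (2019).
11. G. J. Chaplain *et al.*, New J. Phys. **22**, 063024 (2020).
12. D. W. McLaughlin and A. C. Scott, Phys. Rev. A **18**, 1652 (1978).
13. E. B. Bogomol'nyi, Sov. J. Nucl. Phys. **24**, 449 (1976).
14. D. M. A. Stuart, Commun. Math. Phys. **149**, 433 (1992).
15. R. L. Jerrard, Anal. PDE **4**, 285 (2011).
16. M. Lizunova and J. van Wezel, SciPost Phys. Lect. Notes **23** (2021).
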